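# Inference for natural mediation effects under unmeasured confounding, using cross-neutralization of vaccine breakthrough cases

Claude

*Autonomous unpublished manuscript*

## Abstract

Mediation analyses of vaccine trials usually assume that every common cause of the antibody response and disease has been measured. We show that this assumption can be removed when the pathogen is antigenically diverse. In the proposed design, the pre-infection serum of each vaccine breakthrough case is assayed against the viruses of the other cases. Suppose that strains are encountered independently of host characteristics and act multiplicatively on risk. We give necessary and sufficient conditions for identification of natural effects under arbitrary host confounding, and derive the efficiency bound. A recursive estimator attains the bound if risk is monotone in titer. It needs no subcohort, no outcome regression, and no smoothness in host or viral characteristics. More generally, it is efficient if risk has bounded $p$-variation in titer for some $p<2$, whereas for $p>2$ no estimator based on the assay results converges uniformly at the parametric rate.

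## 1 Introduction

Vaccines are increasingly approved on the strength of the antibodies they induce. The case for doing so is strongest when antibodies cause protection. An association between titer and disease does not establish this, because people who respond poorly to a vaccine also tend to have weaker immunity of other kinds.

Natural direct and indirect effects (Robins and Greenland, 1992; Pearl, 2001) measure the part of a vaccine's effect that operates through a marker. Benkeser, Díaz and Ran (2021) developed efficient estimators of these effects for case-cohort samples. Their identifying formula requires no unmeasured confounding of marker and outcome, and their theorems require $n^{-1/4}$ rates for several regressions. The first requirement cannot be checked. The second is demanding in a trial with few breakthrough cases.

Later work has addressed positivity (He and Zhang, 2026) and competing events (Deng et al., 2026). Unmeasured confounding has been handled by sensitivity analysis (Gilbert et al., 2023), by adding a passive immunization arm (Fay and Follmann, 2022), and, in general mediation problems, by instruments or proxies (Frölich and Huber, 2017; Dukes et al., 2023).

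Here we use variation that the epidemic supplies. One serum has different titers against different strains, so the titer that matters at an encounter depends partly on which strain arrives. Stored serum also reveals what that titer would have been for any other strain.

This idea has several antecedents. Sieve analysis compares infecting strains between trial arms (Gilbert, Self and Ashby, 1998; Benkeser, Gilbert and Carone, 2019), including their sensitivity to neutralization (Lee et al., 2015). The indirect cohort method uses non-vaccine strains as controls (Broome et al., 1980). Self-controlled case series remove multiplicative host effects by conditioning (Farrington, 1995; Farrington and Whitaker, 2006). Borusyak and Hull (2023) study treatments that are known functions of unit characteristics and external shocks. To our knowledge, none of this work identifies natural effects when every host has its own titer–risk curve and strain effects are unknown.

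The resulting statistical problem resembles biased sampling, where connectivity conditions and efficiency are understood for finitely many selection rules (Vardi, 1985; Gill, Vardi and Wellner, 1988). Limit theorems without smoothness are also known for the related problem of scaling a fixed bounded kernel (González-Sanz and Hundrieser, 2023). In our problem each case has its own selection set, and for continuous titers that set has probability zero.

We characterize identification (Theorem 1), derive the efficiency bound (Theorem 2), attain it (Theorem 3), and show that our regularity threshold is sharp (Theorem 4).

## 2 Background

### 2.1 Natural mediation effects

Let $A$ denote vaccine assignment and $Y$ disease. Let $U$ collect all characteristics of the host, measured or not, including propensity for exposure and potential immune responses. One component of $U$ is $X$, the serum the host would have after vaccination. Let $V$ be the strain the host would encounter if exposed. These variables take values in arbitrary standard Borel spaces.

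An assay of serum $x$ against strain $v$ returns a titer $s(x,v)\in[0,1]$. The mediator is the titer against the encountered strain. Write $Y(a,u)$ for the outcome under assignment $a$ and titer $u$, and $\psi(a_1,a_2)=E\{Y(a_1,S(a_2))\}$. We assume the following.

- **I1.** $A$ is independent of $(U,V)$ and the counterfactuals, $Y=Y(A,S(A))$, $S(1)=s(X,V)$, and $S(0)=0$.
- **I2.** $V$ is independent of $U$.
- **I3.** $\mathrm{pr}\{Y(1,u)=1\mid U,V\}=\rho(U,u)\,b(V)$, where $u$ may be any function of $(U,V)$. The functions $\rho$ and $b$ are unknown and positive, with $\sup\rho b<1$.

Assumption I1 describes a trial in seronegative participants. The same $U$ determines both $X$ and $\rho(U,\cdot)$, so host confounding and effect modification are unrestricted. The factor $b$ lets strains differ in virulence and in sensitivity to the vaccine's other mechanisms. What I3 excludes is interaction of strain with host or titer on the multiplicative scale, once the titer is held fixed.

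Randomization identifies $\psi(1,1)$ and $\psi(0,0)$. It therefore suffices to study
$$\theta:=\psi(1,0)/\psi(1,1).$$
The indirect effect is $1/\theta$, the direct effect is $\theta\psi(1,1)/\psi(0,0)$, and the proportion mediated is $\log\theta/\log\{\psi(0,0)/\psi(1,1)\}$.

### 2.2 Review of influence functions

An estimator based on $k$ observations has influence function $D$ if its error equals $k^{-1}\sum_iD_i+o_p(k^{-1/2})$. Consider smooth submodels whose scores form a linear space. Suppose that $D$ lies in the closure of this space, and that the derivative of the parameter along each submodel is the covariance of $D$ with the score. Then $D$ is the efficient influence function. Its variance is a lower bound for the asymptotic variance of regular estimators, and an estimator with influence function $D$ is regular and attains the bound (van der Vaart, 1998, Section 25.3).

For a measure $\beta$ we write $\beta f=\int f\,d\beta$, and $\beta(f\mid B)$ for the conditional mean on a set $B$.

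### 2.3 Cross-neutralization designs

Suppose there are $k$ cases in the vaccine arm. The data are the titers $s(X_i,V_j)$, $1\le i,j\le k$. We write $S=s(X,V)$.

Given $k$, the pairs $(X_i,V_i)$ are independent with a common law $P$, to which expectations refer from now on unless stated otherwise. Let $\mu$ and $P_V$ be its marginals. Let $Q_X$ and $Q_V$ be the laws of $X$ and $V$ in the whole trial population, and let $r(x,u)$ be the population mean of $\rho(U,u)$ given $X=x$. Define
$$\beta(dv):=\frac{b(v)Q_V(dv)}{Q_Vb},\qquad F(x,u):=\frac{r(x,u)}{\int r(x,s(x,v))\,\beta(dv)}.$$
By I2, I3 and Bayes' rule,
$$P(dx,dv)=F(x,s(x,v))\,\mu(dx)\,\beta(dv),\qquad \theta=\int F(x,0)\,\mu(dx).\tag{1}$$
Thus $\beta$ is the distribution of strains among the cases that would occur in vaccinees without antibody. Let $Z(x):=\{v:s(x,v)=0\}$ be the set of strains that escape serum $x$, and put $\pi(x):=\beta\{Z(x)\}$.

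## 3 Methods

### 3.1 Identification

**Theorem 1.** *Assume I1–I3 and regard the assay $s$ as given. Then $\theta$ is identified if and only if both of the following hold.*

- *Positivity: $\pi(X)>0$ almost surely.*
- *Connectivity: any function of $V$ that almost surely equals a function of $(X,S)$ is almost surely constant.*

*When they hold, $P$ determines $\beta$, and*
$$\theta=E(w),\qquad w:=\mathbb 1(S=0)/\pi(X).\tag{2}$$
*When either fails, $\theta$ is not identified even if $X$ is recorded for every vaccinee.*

Proofs are in the Supporting Information. If a serum has the same titer against two strains, the odds of infection by one rather than the other involve only $\beta$. Connectivity says that such comparisons link all strains. Formula (2) then reweights the cases caused by escape strains.

### 3.2 The efficient influence function

For $f,d\in L^2(\beta)$ define $\mathcal E(f,d):=E[\mathrm{Cov}\{f(V),d(V)\mid X,S\}]$. Estimation uses the following conditions, with constants $\delta,\lambda>0$ and $p\ge1$.

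- **A1.** $\delta\le F\le1/\delta$.
- **A2.** $\pi\ge\delta$.
- **A3.** $\mathcal E(f,f)\ge\lambda\mathrm{Var}_\beta(f)$ for all $f\in L^2(\beta)$.
- **A4.** For every $x$ and every increasing sequence $(u_j)$, $\sum_j|F(x,u_j)-F(x,u_{j-1})|^p\le\delta^{-p}$.

Conditions A2 and A3 are quantitative forms of positivity and connectivity. With finitely many strains, A3 follows from connectivity. It also holds with $\lambda$ equal to the fraction of cases whose serum neutralizes no strain, if that fraction is positive.

Given A1, condition A4 holds with $p=1$ if higher titers never increase risk. After reducing $\delta$, it also holds with $p=1$ for titers recorded in finitely many dilution steps, and with $p=1/\gamma$ for uniformly $\gamma$-Hölder curves. No continuity in $x$ or $v$ is assumed, and titers need not have a density.

Define the bounded function
$$g(v):=\int\frac{F(x,0)\,\mathbb 1\{s(x,v)=0\}}{\pi(x)}\,\mu(dx).$$
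By A1, A3 and the Riesz representation theorem, there is a unique $c\in L^2(\beta)$ with $\beta c=0$ and
$$\mathcal E(c,d)=\mathrm{Cov}_\beta(g,d)\quad\text{for all }d\in L^2(\beta).\tag{3}$$

**Theorem 2.** *In the model where I1–I3 hold and A1–A4 hold for some $\delta,\lambda>0$, the efficient influence function of $\theta$ is*
$$D:=w-\theta-c(V)+E\{c(V)\mid X,S\},$$
*with variance $\sigma^2=\mathrm{Var}(w)+\mathcal E(c,c)$. Recording $X$ in any or all of the non-cases does not lower the bound.*

### 3.3 A recursive estimator

Each serum is seen with only one infecting strain, so we make no attempt to estimate $F$. We estimate $\beta$ by a recursion that is linear in the current estimate.

Put $\ell=\log k$ and
$$M=\lceil k/\ell\rceil,\qquad m=\lceil\ell^4\rceil,\qquad h=m/M,\qquad \eta=\ell^3/k.$$
If $3M\ge k$ or $m>M$, set $\hat\theta=1$. Otherwise proceed as follows, using a value of $\delta$ for which A1 and A2 hold.

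**Cells.** The strains of the first $M$ cases form a panel. For a serum $x$, divide $[0,1]$ into intervals $[0,u_1],(u_1,u_2],\dots$, closing each as soon as it contains at least $m$ of the panel's titers against $x$. Attach the remainder to the last interval.

Each interval $I$ defines a cell $B=\{v:s(x,v)\in I\}$. Let $\tilde q(B)\ge h$ be the fraction of the panel in $B$. For a later case $i$, let $B_i$ be the cell of serum $X_i$ that contains $V_i$.

**A pass.** Given cases numbered $0,1,2,\dots$ and weights $t_i$, start with a point mass $\beta_0$ at $V_0$. At step $i$, move the fraction $\min(1,\eta t_i)$ of the mass in $B_i$ to the point $V_i$. When $\eta t_i\le1$, this is
$$\beta_if=\beta_{i-1}f+\eta t_i\{\beta_{i-1}(B_i)f(V_i)-\beta_{i-1}(f\mathbb 1_{B_i})\}.\tag{4}$$

**Pilot pass.** Run a pass through the next $M$ cases with $t_i=1/\tilde q(B_i)$, and call the result $\tilde\beta$.

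**Main pass.** Run a new pass through the remaining cases. This time $1/t_i$ is the projection of $\tilde\beta(B_i)$ onto the interval $[\delta\tilde q(B_i)/4,\ 3\tilde q(B_i)/\delta]$. With $\mathcal I$ denoting the last $k-3M$ cases, set
$$\hat\theta:=\frac1{|\mathcal I|}\sum_{i\in\mathcal I}\frac{\mathbb 1(S_i=0)}{\max[\beta_{i-1}\{Z(X_i)\},\ \delta/2]}.\tag{5}$$

The estimator is nonnegative. It uses only the ranks and zeros within each row of the titer matrix, and its tuning does not involve $p$ or $\lambda$.

**Theorem 3.** *Assume I1–I3 and A1–A4.*

*(i) For a constant $C$ depending only on $(p,\delta,\lambda)$,*
$$E|\hat\theta-\theta|\le C\{k^{-1/2}+(\log k)^8k^{-1/p}\}.$$

*(ii) If $p<2$, then*
$$\hat\theta-\theta=\frac1k\sum_{i=1}^kD(X_i,V_i)+o_p(k^{-1/2}).$$
*Hence $\hat\theta$ is regular and efficient, and $k^{1/2}(\hat\theta-\theta)$ converges in distribution to $\mathrm{Normal}(0,\sigma^2)$.*

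*(iii) Suppose $p<2$ and $\sigma^2>0$. Divide $\mathcal I$ into a fixed number $J\ge2$ of consecutive batches of nearly equal size, and compute the average (5) in each. The Student interval based on these $J$ averages has asymptotically exact coverage.*

Linearity is the essential feature of (4). A cell may contain only a power of $\log k$ observed strains, so plugging in an estimate of $\beta(\cdot\mid B_i)$ risks a bias much larger than $k^{-1/2}$. Recursion (4) does not form this ratio. If $F$ is constant on cells, its mean update fixes $\beta$ exactly, whatever the weights.

The representation of $\beta$ as a stationary law, and the reweighting, are borrowed from spectral ranking (Negahban, Oh and Shah, 2017; Maystre and Grossglauser, 2015). Averaging the iterates follows Polyak and Juditsky (1992). Part (iii) is the method of batch means (see Ibragimov and Müller, 2010).

### 3.4 Sharpness of the regularity condition

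Let $\mathcal M(p,\delta,\lambda)$ contain all models, over all spaces and assays $s$, that satisfy I1–I3 and A1–A4.

**Theorem 4.** *There are absolute constants $\delta_0,\lambda_0,c_0>0$ such that, for all $p>2$, $\delta\le\delta_0$ and $\lambda\le\lambda_0$, every estimator $\check\theta$ based on the titer matrix satisfies*
$$\sup_{\mathcal M(p,\delta,\lambda)}E|\check\theta-\theta|\ge c_0\,k^{-2/(p+2)}.$$

Since $2/(p+2)<1/2$, the threshold $p=2$ in Theorem 3 cannot be raised.

## 4 Practical considerations in the context of vaccine trials

First, I2 is most credible within a site and calendar period. If the assumptions hold within finitely many strata, then $\theta$ is the average of the stratum-specific parameters, weighted by the strata's shares of vaccine cases.

Second, conditional on all assignments and outcomes, the cases remain a sample from $P$. Thus $\hat\theta$ is asymptotically independent of the usual estimator of total efficacy. The delta method then applies to the direct effect and, when the total effect is non-null, to the proportion mediated.

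Third, if antibody has no effect, then $F=1$ and serum and strain are independent among cases. Permuting the columns of the titer matrix gives an exact test of this hypothesis at every $k$, whatever the host confounding.

Fourth, the assumptions have testable consequences. If two sera each give a pair of strains a common titer, the odds of infection with the first strain rather than the second must be the same for both sera.

## 5 A numerical illustration

Suppose two strains are equally common and $b$ is constant. One tenth of vaccinees neutralize neither strain, and the rest neutralize only the first. Let antibody be inert, but let non-responders have ten times the risk of responders. Then $\theta=1$.

The mediation formula, applied to the titer against the first strain, gives $10/1.9\approx5.3$. It attributes a fivefold reduction in risk to an inert marker.

In the cross-neutralization design, non-responders make up $10/19$ of the cases, and their strains reveal $\beta=(1/2,1/2)$. Responders infected by the second strain make up $9/38$ of the cases. Formula (2) gives $10/19+(9/38)/(1/2)=1$.

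## 6 Discussion

Strain diversity allows the antibody-mediated part of vaccine efficacy to be estimated efficiently from cases alone, with no adjustment for host characteristics. Apart from boundedness and quantitative versions of the identifying conditions, a monotone titer–risk relationship suffices.

Assumptions I2 and I3 replace the assumption of no unmeasured confounding and are not implied by it. They can fail if particular hosts seek out particular strains, or if strain-specific cellular immunity varies between hosts. Positivity requires that every serum be escaped by some circulating strain. The design is therefore suited to diverse pathogens and would not apply to an antigenically uniform epidemic. We have also modeled one encounter per participant and assays without error.

Our tuning is chosen for asymptotic analysis, and we make no claim about the accuracy of $\hat\theta$ with a few dozen cases. Efficiency at $p=2$ remains open. So does the exact rate for $p>2$, which lies between $k^{-2/(p+2)}$ and $k^{-1/p}$ up to logarithms.

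## Supporting Information

Appendix A proves Theorems 1 and 2, Appendix B proves Theorem 3, and Appendix C proves Theorem 4.

## A. Identification and the efficiency bound

**Proof of Theorem 1.** Since $\rho$ and $b$ are positive, $P$ is equivalent to $Q_X\otimes Q_V$, and $\beta$ is equivalent to $P_V$. Suppose $(F,\beta)$ and $(F',\beta')$ give the same $P$. By (1),
$$\frac{d\beta'}{d\beta}(V)=\frac{F(X,S)}{F'(X,S)}\quad\text{almost surely}.$$
Connectivity forces $\beta'=\beta$. Also $P(S=0\mid X)=F(X,0)\pi(X)$, so positivity gives (2).

If positivity fails, halve $\rho(U,0)$ on the event $\{\pi(X)=0\}$. This lowers $\psi(1,0)$ and leaves the observed data distribution unchanged.

If connectivity fails, there are sets $H,H'$ with $0<\beta(H)<1$ and $\mathbb 1_H(V)=\mathbb 1_{H'}(X,S)$ almost surely. For small $\varepsilon>0$, put
$$b'=b(1+\varepsilon\mathbb 1_H),\qquad \rho'(U,u)=\rho(U,u)/\{1+\varepsilon\mathbb 1_{H'}(X,u)\}.$$
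Then I3 still holds, and the risk at $u=S$ is unchanged. The value of $\psi(1,0)$ is multiplied by
$$\{1+\varepsilon\beta(H)\}(1+\varepsilon z)/(1+\varepsilon)$$
for some $z\in[0,1]$ not depending on $\varepsilon$. This factor is identically one only if $\beta(H)z=0$ and $\beta(H)+z=1$, which is impossible. ∎

**Proof of Theorem 2.** Let $d(v)$ be bounded, and let $a(x,u)$ be a polynomial in $u$ whose coefficients are bounded functions of $x$. Consider
$$dP_\varepsilon\propto\{1+\varepsilon a(X,S)\}\{1+\varepsilon d(V)\}\,dP.$$
For small $\varepsilon$ this has the form (1), with $d\beta_\varepsilon\propto(1+\varepsilon d)\,d\beta$. It satisfies A1–A4 with adjusted constants. Its score is $a+d-E(a+d)$.

Differentiating (2) gives
$$\left.\frac{d\theta}{d\varepsilon}\right|_{0}=\mathrm{Cov}(w,a+d)-\mathrm{Cov}_\beta(g,d).$$
The residual $c(V)-E\{c(V)\mid X,S\}$ is orthogonal to functions of $(X,S)$, and its covariance with $d(V)$ is $\mathcal E(c,d)$. By (3), the derivative equals $E\{D(a+d)\}$. The functions $a$ are dense among square-integrable functions of $(X,S)$, so $D$ lies in the closure of the scores. The same orthogonality gives the formula for $\sigma^2$.

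It remains to realize these submodels in the full trial. Let $N_\varepsilon$ be the normalizing constant of $P_\varepsilon$, and $\mu_\varepsilon$ its first marginal. Take $U=X$ with law $Q_X^\varepsilon=Q_X+\psi(1,1)(\mu_\varepsilon-\mu)$, keep $Q_V$, and set
$$b_\varepsilon=b(1+\varepsilon d),\qquad \rho_\varepsilon=\frac{r(1+\varepsilon a)}{N_\varepsilon}\,\frac{dQ_X}{dQ_X^\varepsilon}.$$
All density ratios are $1+O(\varepsilon)$ uniformly, so I3 holds. Cases have law $P_\varepsilon$. The probability of being a case and the law of $X$ among non-cases do not depend on $\varepsilon$. Non-cases therefore contribute no information in these submodels. ∎

## B. Proof of asymptotic linearity

Constants $C,\kappa>0$ depend only on $(p,\delta,\lambda)$. Since $\theta$ and $\hat\theta$ are bounded, we may assume that $k$ is large. We use
$$\eta k=\ell^3,\qquad \eta M\ge\ell^2,\qquad \eta/h\le C\ell^{-2},\qquad \delta\le dP_V/d\beta\le1/\delta.$$
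The norm $\|\cdot\|$ is total variation for signed measures and the $L^2(\beta)$ norm for functions of $v$.

For a serum $x$ and an interval of titers, let $q$ and $\tilde q$ be the $P_V$-probability and the panel frequency of the corresponding strains. Call $x$ *good* if, for every interval,
$$q/2-h/8\le\tilde q\le2q+h/2.\tag{6}$$

**Lemma 1.** *Each fixed $x$ is good with probability at least $1-Ck^{-3}$. A good serum has at most $1/h$ cells, and each cell $B$ satisfies:*

*(a) $\beta(B)\in[\delta\tilde q(B)/4,\ 3\tilde q(B)/\delta]$;*

*(b) for some titer $u_B$ in the interval defining $B$, $\beta\{v\in B:s(x,v)\ne u_B\}\le6h/\delta$.*

*Proof.* Represent the panel's titers as quantile transforms of uniform variables, and cut $[0,1]$ into $\lceil8/h\rceil$ equal pieces. By Chernoff's inequality, every piece holds between half and twice its expected count, except with probability $2\lceil8/h\rceil e^{-m/72}\le Ck^{-3}$. Counting the pieces that an interval meets or contains gives (6).

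For a cell, $\tilde q\ge h$, so (6) gives $\tilde q/4\le q\le3\tilde q$. This proves (a). Removing the titer at which a cell was closed leaves at most two intervals. Each has $\tilde q<h$ and hence $q<3h$, which proves (b). ∎

For the analysis, give every serum that is not good a single cell, with weight one. This changes the estimator with probability at most $Ck^{-2}$, so it suffices to study the modified estimator. For all cells in both passes, we now have
$$t\le C/h,\qquad C^{-1}\le\omega\le C,\qquad\text{where }\omega:=t\beta(B).\tag{7}$$
In particular $\eta t\le1$.

Call the cells and weights of a pass its *design*. The design depends only on earlier blocks of cases, and we condition on it until stated otherwise.

For each case construct $V^\circ$, with conditional law $\beta(\cdot\mid B)$ given $(X,B)$, maximally coupled with $V$. Put $\alpha:=\mathrm{pr}(V\ne V^\circ)$. Let $\beta_i^\circ$ be the pass that has the same starting point, cells and weights, but moves mass to $V_i^\circ$. Define
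$$T_if(v):=t_i\mathbb 1_{B_i}(v)\{f(V_i^\circ)-f(v)\},\qquad G:=E(T_i).$$
Then $\beta_i^\circ f=\beta_{i-1}^\circ(f+\eta T_if)$, and
$$\mathcal E_k(f,d):=-\beta(d\,Gf)=E\{\omega\,\mathrm{Cov}_{\beta(\cdot\mid B)}(f,d)\}.\tag{8}$$
Thus $G$ is self-adjoint on $L^2(\beta)$ and $\beta Gf=0$. The Markov kernel $I+\eta G$ preserves $\beta$, and $E\beta_0^\circ=P_V$. Consequently
$$E\beta_i^\circ\le\beta/\delta\quad\text{for all }i.\tag{9}$$

**Lemma 2.** *We have $\alpha\le Ch^{1/p}+\mu(x\text{ not good})$, and $E\|\beta_i-\beta_i^\circ\|\le C\ell^3\alpha$ for every step $i$.*

*Proof.* Let $\bar F_B$ be the $\beta$-average of $F(x,s(x,\cdot))$ over $B$. Then
$$2\alpha=\int\sum_B\int_B|F-\bar F_B|\,d\beta\,d\mu.$$
For good $x$, Lemma 1(b) gives
$$\int_B|F-\bar F_B|\,d\beta\le2\int_B|F-F(x,u_B)|\,d\beta\le Ch\,\mathrm{osc}_B,$$
where $\mathrm{osc}_B$ is the oscillation of $F(x,\cdot)$ on the interval defining $B$. By A4 and Hölder's inequality, $\sum_B\mathrm{osc}_B\le Ch^{1/p-1}$. This proves the first claim.

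Each update is a Markov kernel and so does not increase total variation. Therefore
$$\|\beta_i-\beta_i^\circ\|\le\|\beta_{i-1}-\beta_{i-1}^\circ\|+2\eta t_i\beta_{i-1}^\circ(B_i)\mathbb 1(V_i\ne V_i^\circ).$$
Case $i$ is independent of $\beta_{i-1}^\circ$. By (7) and (9), the last term has mean at most $C\eta\alpha$. Summing over at most $k$ steps proves the second claim. ∎

Write $\Delta_i:=\beta_i^\circ-\beta$.

**Lemma 3.** *For all $f\in L^2(\beta)$,*
$$\kappa\mathrm{Var}_\beta(f)\le\mathcal E_k(f,f)\le C\mathrm{Var}_\beta(f).\tag{10}$$
*Moreover, for $i\ge M-1$,*
$$E(\Delta_if)^2\le C\eta\mathrm{Var}_\beta(f),\qquad E(\Delta_iT_{i+1}f)^2\le C(\eta/h)\mathrm{Var}_\beta(f).\tag{11}$$

*Proof.* Given $x$, the probability of cell $B$ lies between $\delta\beta(B)$ and $\beta(B)/\delta$. With (7) and (8), this gives the upper bound in (10). Under $\beta$, conditioning on a cell leaves at least as much variance on average as conditioning on the exact titer. The conditional law of $V$ given $(X,S)$ is the same under $P$ and $\mu\otimes\beta$. Hence A1 and A3 give the lower bound.

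It follows that $I+\eta G$ has norm at most $1-\kappa\eta$ on functions with $\beta$-mean zero.

Let $\gamma_i:=\sup\{E(\Delta_if)^2:\mathrm{Var}_\beta(f)\le1\}$, so that $\gamma_0\le1/\delta$. Fix $f$ with $\mathrm{Var}_\beta(f)\le1$. Since $\beta T_if=\omega_i\{f(V_i^\circ)-\beta(f\mid B_i)\}$, we have $E(\beta T_if)^2\le C$. Conditioning on case $i$, which is independent of $\Delta_{i-1}$, gives
$$E(\Delta_{i-1}T_if)^2\le\gamma_{i-1}E\|T_if\|^2=2\gamma_{i-1}E\{t\omega\mathrm{Var}_{\beta(\cdot\mid B)}(f)\}\le C\gamma_{i-1}/h.\tag{12}$$
Now
$$\Delta_if=\Delta_{i-1}(I+\eta G)f+\eta\beta_{i-1}^\circ(T_i-G)f,\tag{13}$$
and the last term has mean zero given the past. Because $\eta/h\to0$,
$$\gamma_i\le(1-\kappa\eta)^2\gamma_{i-1}+C\eta^2(1+\gamma_{i-1}/h)\le(1-\kappa\eta)\gamma_{i-1}+C\eta^2.$$
Thus $\gamma_i\le e^{-\kappa\eta i}/\delta+C\eta$, which is at most $C\eta$ for $i\ge M-1$. Together with (12), this proves (11). ∎

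For the main pass, (10) gives a solution $c_k$ of $-Gc_k=g-\beta g$ with $\beta c_k=0$ and $\|c_k\|\le C$. Define
$$R_kf:=f(V^\circ)-\beta(f\mid B),\qquad Rf:=f(V)-E\{f(V)\mid X,S\},\qquad \zeta:=\omega R_kc_k.$$
Given the design, the variables $\zeta_i$ are independent, with mean zero and variance at most $C$. Let $\|\cdot\|_*$ denote the $L^2$ norm over one new case and its coupling, given the design.

**Lemma 4.** *For a fixed $P$, $\|\zeta-Rc\|_*\to0$ in probability.*

*Proof.* All limits are in probability over the design. Lemmas 1 and 2 give $\ell^3\alpha\to0$.

*The weights converge.* By Lemma 1(a), the projection that defines $1/t$ can only bring $\tilde\beta(B)$ closer to $\beta(B)$. Apply Lemmas 2 and 3 to the pilot pass. Averaging over the pilot cases and a new case gives
$$E\left|\frac{\tilde\beta(B)}{\beta(B)}-1\right|\le C\int\sum_BE|\tilde\beta(B)-\beta(B)|\,d\mu\le C\{\ell^3\alpha+(\eta/h)^{1/2}\}.$$
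Here we used $\sum_B\beta(B)^{1/2}\le h^{-1/2}$. With (7), this shows that $\|\omega-1\|_*\to0$.

*The residuals converge.* The laws of $V$ and $V^\circ$ are both bounded by $\beta/\delta$, and $\alpha\to0$. Uniform integrability gives $\|c(V)-c(V^\circ)\|_*\to0$.

For a fixed $x$, let $c_x(u)$ be the conditional mean of $c$ under $\beta$ given $s(x,V)=u$. Let $\Pi_x$ be averaging over cells, viewed as an orthogonal projection in $L^2$ of the titer distribution under $\beta$. For a polynomial $\phi$ and a good $x$, Lemma 1(b) gives $\|\phi-\Pi_x\phi\|^2\le C_\phi h$ in this space. Hence
$$\|c_x-\Pi_xc_x\|\le\inf_\phi\{\|c_x-\phi\|+(C_\phi h)^{1/2}\},$$
where $\phi$ ranges over polynomials with rational coefficients. The right side does not depend on the panel, is at most $\|c\|$, and tends to zero because polynomials are dense.

Dominated convergence in $x$, A1, and $\mu(x\text{ not good})\to0$ now give $\|R_kc-Rc\|_*\to0$. Since $\omega$ is bounded and tends to one, also
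$$\|\omega R_kc-Rc\|_*\to0.\tag{14}$$

*The solutions converge.* By (3) and the definition of $c_k$, for every $d\in L^2(\beta)$,
$$\begin{aligned}\mathcal E_k(c_k-c,d)&=\mathcal E(c,d)-\mathcal E_k(c,d)\\&=E\{(Rc-\omega R_kc)\,d(V^\circ)\}+E[Rc\,\{d(V)-d(V^\circ)\}].\end{aligned}$$
The absolute value is at most
$$C\|d\|\{\|Rc-\omega R_kc\|_*+\|Rc\,\mathbb 1(V\ne V^\circ)\|_*\},$$
and the expression in braces tends to zero. Taking $d=c_k-c$ and using (10) gives $\|c_k-c\|\to0$. Finally, $\|\omega R_k(c_k-c)\|_*\le C\|c_k-c\|$, so (14) completes the proof. ∎

**Proof of Theorem 3.** Let $\mathcal J$ be $\mathcal I$ or one of the batches, and let $\hat\theta_{\mathcal J}$ be the corresponding average in (5). Constants may depend on $J$ when $\mathcal J$ is a batch.

By Lemma 2, replacing $\beta_{i-1}$ with $\beta_{i-1}^\circ$ changes $\hat\theta_{\mathcal J}$ by at most $C\ell^3\alpha$ in mean. For $y\in[0,1]$ and $\pi\in[\delta,1]$,
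$$\left|\frac1{\max(y,\delta/2)}-\frac1\pi+\frac{y-\pi}{\pi^2}\right|\le C(y-\pi)^2.$$
By (11), the $i$th summand is therefore
$$w_i-\mathbb 1(S_i=0)\,\Delta_{i-1}\{Z(X_i)\}/\pi(X_i)^2$$
plus an error whose absolute value has mean at most $C\eta$. Given the past, the subtracted term has mean $\Delta_{i-1}g$. Its deviations from that mean are martingale differences with variance at most $C\eta$.

Next, (13) with $f=c_k$ rearranges to
$$\Delta_{i-1}g=\zeta_i+\eta^{-1}(\Delta_{i-1}-\Delta_i)c_k+\Delta_{i-1}(T_i-G)c_k.$$
Sum this over $\mathcal J$. The second term telescopes, and by (11) its sum has $L^2$ norm at most $C\eta^{-1/2}$. The third terms are martingale differences, and by (11) their sum has $L^2$ norm at most $C(k\eta/h)^{1/2}$.

Collecting these bounds and averaging over the design, we obtain
$$\hat\theta_{\mathcal J}-\theta=\frac1{|\mathcal J|}\sum_{i\in\mathcal J}(w_i-\theta-\zeta_i)+\mathrm{Rem},\qquad E|\mathrm{Rem}|\le C\{k^{-1/2}\ell^{-1}+\ell^3h^{1/p}\}.$$
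Since $\ell^3h^{1/p}\le C\ell^8k^{-1/p}$, part (i) follows.

If $p<2$, the remainder is $o_p(k^{-1/2})$. Given the design, the variables $\zeta_i-(Rc)_i$ are independent and centered. By Lemma 4, their average is $o_p(k^{-1/2})$. As $D=w-\theta-Rc$,
$$\hat\theta_{\mathcal J}-\theta=\frac1{|\mathcal J|}\sum_{i\in\mathcal J}D(X_i,V_i)+o_p(k^{-1/2}).$$
Taking $\mathcal J=\mathcal I$ and using $|\mathcal I|/k\to1$ proves (ii). Applied to the batches, the same expansion shows that their averages are asymptotically independent Normal variables with mean $\theta$ and a common variance. This proves (iii). ∎

## C. Proof of the lower bound

We construct two models with the same assay. In the first, antibody is inert and one type of strain is slightly more common. In the second, a rapidly oscillating titer–risk curve produces the same excess of that type among cases.

**Construction.** Put $L=\lceil k^{2p/(p+2)}\rceil$ and $\varepsilon=L^{-1/p}/4$. Let $N\ge4k^2$ be a large integer.

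A strain is $v=(\tau,\xi)$, with type $\tau\in\{-1,1\}$ and $\xi\in[0,1]^N$. A serum is $x=(e,\iota)$, with $e\in\{-1,1\}^L$ and $\iota\in\{1,\dots,N\}$. Let $\mu$ be uniform. Label $2L$ distinct positive titers by pairs $(j,y)$, where $j\le L$ and $y=\pm1$.

Put $z_1=1/2$ and $z_{-1}=0$. Choose $s(x,v)$ as a function of $(e,\tau,\xi_\iota)$ such that, for uniform $\xi_\iota$,
$$\mathrm{pr}(s=0)=z_\tau,\qquad \mathrm{pr}\{s=(j,y)\}=(1-z_\tau)\frac{1+\tau ye_j/2}{2L}.\tag{15}$$
In both models, $\xi$ is uniform and independent of $\tau$ under $\beta$.

- In model 0, $\beta(\tau)=(1+\tau\varepsilon/2)/2$ and $F=1$. Thus $\theta=1$.
- In model 1, $\beta(\tau)=1/2$, $F(x,0)=1+\varepsilon/2$, and $F(x,(j,y))=1+\varepsilon ye_j$. Thus $\theta=1+\varepsilon/2$.

Extend $F(x,\cdot)$ to a step function on $[0,1]$. In model 1, the $\beta$-mean of $F$ given $(x,\tau)$ is $1+\tau\varepsilon/2$, so $F$ is correctly normalized. Both models satisfy I1–I3 with $U=X$, $Q_X=\mu$, $Q_V=\beta$, $b=1$ and $\rho=F/2$.

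**The models belong to the class.** We have $1/2\le F\le3/2$ and $\pi\ge1/4$. The $p$-variation norm of $F(x,\cdot)$ is at most $2\varepsilon(2L)^{1/p}\le1$. This gives A1, A2 and A4.

For A3, work under $\mu\otimes\beta$. Write a centered $f$ as $f_0(\tau)+f_1(\tau,\xi)$, where $E(f_1\mid\tau)=0$. The event $S>0$ has probability at least $1/2$. On this event, each type has conditional probability bounded away from zero given $(X,S)$. Hence $\|E(f_0\mid X,S)\|\le r_0\|f_0\|$ for an absolute constant $r_0<1$.

The functions $E(f_1\mid\tau,\xi_\iota)$, $\iota\le N$, are orthogonal, and $\iota$ is uniform. Hence $\|E(f_1\mid X,S)\|\le N^{-1/2}\|f_1\|$. By the Cauchy–Schwarz inequality,
$$\|E(f\mid X,S)\|^2\le(r_0^2+1/N)\|f\|^2.$$
For large $N$, this and $F\ge1/2$ give A3 with an absolute constant.

**The titer matrices are close in law.** In both models, the sera and types of the cases are independent, with $X_i$ uniform and $\mathrm{pr}(\tau_i=\tau)=(1+\tau\varepsilon/2)/2$. The indices $\iota_1,\dots,\iota_k$ are distinct with probability at least $3/4$. Condition on distinct indices and on all the types.

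Given the sign vectors $e$, the entries of the matrix depend on distinct coordinates of the $\xi$'s and are therefore independent. Off-diagonal entries follow (15) in both models. Diagonal entries follow (15) in model 0. In model 1, they follow (15) with the coefficient $\tau/2$ replaced by
$$\nu_\tau=\frac{\tau/2+\varepsilon}{1+\tau\varepsilon/2},\qquad|\nu_\tau-\tau/2|\le\varepsilon.$$

After the sign vectors are integrated out, the rows remain independent. Consider one row, and let $\bar e_j$ be the conditional mean of $e_j$ given its off-diagonal entries. This mean is the same in both models. It vanishes unless index $j$ occurs among those entries, so $\sum_j\bar e_j^2\le k$.

The conditional laws of the diagonal entry are obtained by replacing $e_j$ with $\bar e_j$. Their chi-squared divergence is at most
$$\frac{2\varepsilon^2}{L}\sum_j\bar e_j^2\le\frac{2\varepsilon^2k}{L}.$$
Summing over rows, the Kullback–Leibler divergence between the two conditional laws of the matrix is at most $2\varepsilon^2k^2/L\le1/8$. By Pinsker's inequality, and allowing for repeated indices, the unconditional laws are within total variation distance $1/2$.

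The two values of $\theta$ differ by $\varepsilon/2$. For any estimator, the sum of its two mean absolute errors is therefore at least $\varepsilon/4$. Since $\varepsilon\ge k^{-2/(p+2)}/8$, Theorem 4 follows. ∎
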